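\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{\bf A short proof of the coding bounds\\ for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} We give short proofs of the upper and
lower bounds of Aurzada and Dereich for coding a real L\'evy process in
$L^p[0,1]$. The upper bounds come from a deterministic count of step
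functions. All lower bounds come from one inequality, which exploits that a
Fourier coefficient of the process is uniformly distributed on a random
circle. This also gives a matching lower bound for moments below one.
\end{quote}

\section{Introduction and Results}

\subsection{Motivation and Notation}

Fix $p\in[1,\infty)$ and write $\|\cdot\|$ for the norm of $L^p[0,1]$. We want
to approximate a real L\'evy process $X$ by a c\`adl\`ag process $\hat X$, the
\emph{reconstruction}, that carries only a limited amount $r\ge0$ of
information. This limit can be imposed in three ways:
\begin{itemize}
\item $\hat X$ takes at most $e^r$ values;
\item the entropy satisfies $H(\hat X)\le r$;
\item the mutual information satisfies $I(X;\hat X)\le r$.
\end{itemize}
Logarithms are natural. Recall that $I(X;\hat X)=\E\log\varphi(X,\hat X)$ if
the joint law has a density $\varphi$ with respect to the product of its
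marginals, and $I(X;\hat X)=\infty$ otherwise. For $s\in(0,\infty]$, the infima
of $(\E\|X-\hat X\|^s)^{1/s}$ under the three constraints are the
\emph{quantization error} $D^{(q)}(r,s)$, the \emph{entropy coding error}
$D^{(e)}(r,s)$ and the \emph{distortion rate function} $D(r,s)$. For $s=\infty$
one takes the essential supremum. These quantities decrease in $r$, increase in
$s$ and $p$, and satisfy $D\le D^{(e)}\le D^{(q)}$.

Aurzada and Dereich \cite{AD} estimated them for general L\'evy processes. Our
purpose is to derive their three main theorems from two elementary facts:
\begin{itemize}
\item the step functions with prescribed non-zero integer jumps
$h_1,\dots,h_M$ can be covered by $\prod_i(4|h_i|)^{\lceil p\rceil}$ unit
balls, however close together the jump times are;
\item the law of $\int_0^1e^{2\pi it}\,dX_t$ is rotation invariant, even given
$X_1$.
\end{itemize}

We write $\E e^{iuX_t}=e^{-t\psi(u)}$ with
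$$
\psi(u)=\frac{\sigma^2}{2}u^2+ibu+\int\bigl(1-e^{iux}+iux\ind_{\{|x|\le1\}}\bigr)\,\nu(dx),
$$
and we leave out the deterministic case $\sigma=0$, $\nu=0$, in which all
errors vanish. From the theory of L\'evy processes \cite{Ber} we need the
L\'evy--It\^o decomposition, the strong Markov property and the following
standard formulas. For measurable $\phi\ge0$ with $\phi(0)=0$, the jumps
$\Delta X_t=X_t-X_{t-}$ satisfy
\begin{equation}\label{campbell}
\E\sum_{t\le1}\phi(\Delta X_t)=\int\phi\,d\nu,\qquad
\E\exp\sum_{t\le1}\phi(\Delta X_t)=\exp\int(e^\phi-1)\,d\nu .
\end{equation}
For smooth real $g$, approximation by Riemann sums gives
\begin{equation}\label{charfun}
\E\exp\Bigl(i\int_0^Tg(t)\,dX_t\Bigr)=\exp\Bigl(-\int_0^T\psi(g(t))\,dt\Bigr).
\end{equation}

The results and some examples follow below. Section~\ref{sec:upper} proves the
upper bounds and Section~\ref{sec:lower} the lower bounds. The two sections are
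independent of each other, and neither uses a result of \cite{AD}. We write
$f\approx g$ if $f/g$ is asymptotically bounded away from $0$ and $\infty$, and
$f\gtrsim g$ if $\liminf f/g\ge1$.

\subsection{Results}

As in \cite{AD}, the bounds are expressed through $F=F_1+F_2$, where
$$
F_1(\eps)=\frac{\sigma^2}{\eps^2}+\int\Bigl(\frac{x^2}{\eps^2}\wedge1\Bigr)\nu(dx),
\qquad F_2(\eps)=\int\log_+\frac{|x|}{\eps}\,\nu(dx).
$$
If $F_2$ is infinite for one $\eps$, it is infinite for all. All references to
statements of \cite{AD} are to the arXiv version of July 2007.

\begin{theo}\label{thm:entropy}
Let $F_2$ be finite and put $c_1=7\lceil p\rceil+15$. For all $\eps>0$,
\begin{align}
D^{(e)}\bigl(c_1F(\eps)+F(\eps)\log_+(1/F(\eps)),\,s\bigr)&\le3\eps
&&(0<s\le\infty),\label{ent1}\\
D^{(e)}\bigl((c_1+7s)F(\eps),\,s\bigr)&\le4\eps&&(1\le s<\infty).\label{ent2}
\end{align}
In particular, $D^{(e)}(c_1F(\eps),s)\le3\eps$ for all $s$ whenever
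$F(\eps)\ge1$.
\end{theo}

This is \cite[Theorem~1.1]{AD}, with one necessary correction for small
$F(\eps)$. There the bound is stated for all $\eps$ and $s$, with no
logarithmic term and with constants independent of $s$.
Example~\ref{ex:small} shows that this fails as $F(\eps)\to0$. By \eqref{ent1}
and \eqref{ent2}, it is enough to give up either one of these two features.

\begin{theo}\label{thm:quant}
Let $0<s<\infty$ and $\nu\ne0$. Suppose that
\begin{itemize}
\item[(a)] $\E\|X\|^q<\infty$ for some $q>s$;
\item[(b)] there are $\mu,L>0$ such that, for all small $\eps$,
$$\int_{|x|>\eps}(|x|/\eps)^\mu\,\nu(dx)\le L\,\nu([-\eps,\eps]^c).$$
\end{itemize}
Then there are $c_1=c_1(p,\nu)$ and $\eps_0=\eps_0(\nu,s,p)>0$ with
$$D^{(q)}(c_1F(\eps),s)\le4\eps\qquad(0<\eps<\eps_0).$$
\end{theo}

This is \cite[Theorem~1.2]{AD}. In the opposite direction we prove the
following.

\begin{theo}[Lower bound]\label{thm:lower}
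There are universal constants $c_1,c_2,c_3>0$ such that, if $F_2$ is finite and
$F_1(\eps)\ge c_3$, then for all $s>0$
\begin{equation}\label{low}
D(c_1F(\eps),s)\ge c_2\,\eps\,\Bigl(1-\frac12\sqrt{c_3/F_1(\eps)}\Bigr)^{1/s}.
\end{equation}
If $F_2\equiv\infty$, then $D(r,s)=\infty$ for all $r\ge0$ and $s>0$.
\end{theo}

\begin{remark}
This contains all three assertions of \cite[Theorem~1.5]{AD}. For $s=1$,
\eqref{low} gives $D(c_1F(\eps),1)\ge c_2\eps/2$. If $\nu(\IR)=\infty$ or
$\sigma\ne0$, then $F_1(\eps)\to\infty$ as $\eps\downarrow0$, so that for every
$s>0$
$$D(c_1F_1(\eps),s)\ge D(c_1F(\eps),s)\gtrsim c_2\,\eps.$$
In \cite{AD} this is stated for $F_1$ only, and Remark~1.6 there asks whether
it holds for $F$. The assertion on $F_2\equiv\infty$ is stated there for $s=1$.
\end{remark}

\begin{remark}
For the upper bounds we keep from \cite{AD} the approximation by a step
function built on exit times, the estimate of one exit time by Doob's
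inequality, and the removal of atypical paths in Theorem~\ref{thm:quant}. Their
binary code, its coupling with uniform variables and the ensuing renewal
estimate are replaced by Lemma~\ref{lem:net}. For $h_i\equiv1$ that lemma
amounts to the classical entropy bound for monotone functions, which goes back
to Birman and Solomjak \cite{BS}. Its subdivision rule is known from bucket
sorting \cite{Ehr}, and its binomial count of ordered jump times also occurs in
\cite{ADSV}, where processes with finitely many jumps are treated. Related
results are due to Luschgy and Pag\`es \cite{LP}, who quantize L\'evy processes
in the Haar basis, and to Khamzin and Lifshits \cite{KL}, who study stable
processes in the Skorohod metric.
\end{remark}

\begin{remark}
For the lower bound we keep from \cite{AD} the idea of testing $X$ against
mean-zero functions on short intervals. There, $F_2$ is handled by isolating
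the large jumps and solving a rate allocation problem. The term $F_1$ is
handled by symmetrization, exit times and comparison with a Bernoulli source,
and small moments by the source coding theorem. With a complex exponential as
test function, none of these steps is needed.

Avoiding the last step matters, because \cite[Lemma~3.11]{AD} does not hold as
stated for small $s$. Indeed, transmit $n$ fair bits exactly with probability
$1/2$, and send nothing otherwise. The mutual information is at most
$\frac n2\log2$, and the Hamming distortion per letter has $L^s$-norm at most
$2^{-1/s}$. That lemma would bound it below, for large $n$, by a positive
constant independent of $s$.
\end{remark}

\subsection{Examples}

\begin{example}[Stable process]
For an $\alpha$-stable process with $\alpha<2$ one has
$F(\eps)\approx F_1(\eps)\approx\eps^{-\alpha}$, and (a) and (b) hold with any
$q,\mu<\alpha$. So $D(r,s)$ and $D^{(e)}(r,s)$ have order $r^{-1/\alpha}$ for
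all $s$, as does $D^{(q)}(r,s)$ for $s<\alpha$. This recovers the rates in
\cite{AD}.
\end{example}

\begin{example}[Gamma process]
If $\nu(dx)=x^{-1}e^{-x}\,dx$ on $(0,\infty)$, then
$F_1(\eps)\approx\log(1/\eps)$ is of smaller order than
$F(\eps)\approx\log^2(1/\eps)$. We obtain
$$-\log D(r,s)\approx-\log D^{(e)}(r,s)\approx\sqrt r$$
for every $s>0$. The range $s\ge1$ is in \cite{AD}.
\end{example}

\begin{example}[Poisson process with small intensity]\label{ex:small}
Suppose that $D^{(e)}(c_1F(1),s)\le c_2$ held for all $X$ and all
$s<\infty$, where we may take $c_2\ge1$. Let $X$ be $16c_2$ times a Poisson
process with small intensity $\lambda$, so that
$F(1)=\lambda(1+\log(16c_2))$. Choose $s$ with $2^{-s}\le\lambda^2$, and then
$\hat X$ with $H(\hat X)\le c_1F(1)$ and error at most $2c_2$. By Markov's
inequality, $\IP(\|X-\hat X\|\ge4c_2)\le\lambda^2$. Now $\|X\|\ge8c_2$ if there
is a jump before time $1/2$, and $\|X\|=0$ if there is none before time $1$.
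Hence $\lambda/3\le\IP(\|\hat X\|\ge4c_2)\le2\lambda$, and so
$H(\hat X)\ge\frac\lambda3\log\frac1{2\lambda}$. For small $\lambda$ this
exceeds $c_1F(1)$, a contradiction.
\end{example}

\section{Upper Bounds}\label{sec:upper}

\subsection{An Explicit Coding Strategy}\label{sec:code}

Passing from $X$ to $X/\eps$ divides all errors by $\eps$ and turns $F_i(\eps)$
into $F_i(1)$. Adding a deterministic linear function changes neither. So we
assume that $\eps=1$ and $b=0$, and we omit the argument of $F_1,F_2,F$. Put
$\bar p=\lceil p\rceil$.

\paragraph{Notation.}
Let $S_0=0$ and
$$
S_i=\inf\{t>S_{i-1}:|X_t-X_{S_{i-1}}|>1\},\qquad M=\sup\{i:S_i<1\}.
$$
For $1\le i\le M$ put
$h_i=\lfloor X_{S_i}\rfloor-\lfloor X_{S_{i-1}}\rfloor$. Since
$1\le|X_{S_i}-X_{S_{i-1}}|\le1+|\Delta X_{S_i}|$, we have
\begin{equation}\label{heights}
1\le|h_i|\le2+|\Delta X_{S_i}|\le3\,(1\vee|\Delta X_{S_i}|).
\end{equation}
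The \emph{cost} of a vector $h=(h_1,\dots,h_M)$ of non-zero integers is
$$V=V(h)=\sum_{i=1}^M\log(4|h_i|).$$

\paragraph{Number of steps.}
Until its first jump of modulus greater than $1$, the process $X$ agrees with a
centred martingale of variance $t(\sigma^2+\int_{|x|\le1}x^2\,\nu(dx))$. Such a
jump occurs by time $t$ with probability at most $t\,\nu([-1,1]^c)$. Doob's
maximal inequality thus gives $\IP(S_1\le t)\le F_1t$. By the strong Markov
property,
$$
\IP(S_{k+1}\le t)\le F_1\,\E(t-S_k)_+=F_1\int_0^t\IP(S_k\le u)\,du,
$$
so $\IP(S_k\le t)\le(F_1t)^k/k!$ by induction. Therefore
\begin{equation}\label{steps}
\IP(M\ge k)\le\frac{F_1^k}{k!}\qquad\text{and}\qquad
\E a^M\le e^{aF_1}\quad(a>0).
\end{equation}

\paragraph{Coding procedure and error.}
The step function $f=\sum_{i\le M}h_i\ind_{[S_i,\infty)}$ equals
$\lfloor X_{S_i}\rfloor$ on $[S_i,S_{i+1})$ for $0\le i\le M$, so
$\|X-f\|\le2$. Lemma~\ref{lem:net} below provides a set $\cC_h$ of at most
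$e^{\bar pV(h)}$ functions, depending on $h$ only, that contains a function
within distance $1$ of $f$. Let $\hat X$ be the first such function in a fixed
enumeration of $\cC_h$, and let $\hat X=0$ if $M=0$. Then
$$\|X-\hat X\|\le3.$$

\paragraph{Coding complexity.}
Since $\sum_{k\ne0}(4|k|)^{-2}=\pi^2/48<1/4$, summing over all non-empty
vectors $h$ gives
\begin{equation}\label{kraft}
\sum_{h}\sum_{g\in\cC_h}e^{-(\bar p+2)V(h)}\le\sum_he^{-2V(h)}
\le\sum_{M\ge1}4^{-M}=\frac13 .
\end{equation}
So $(\bar p+2)V$ can serve as a code length. By \eqref{heights},
\begin{equation}\label{cost}
V\le M\log12+J,\qquad\text{where }J=\sum_{t\le1}\log_+|\Delta X_t|.
\end{equation}
Jensen's inequality and \eqref{steps} give $\E M\le eF_1$, and
\eqref{campbell} gives $\E J=F_2$. As $e\log12<7$, we have $\E V\le7F$.

\subsection{Proof of Theorem~\ref{thm:entropy}}

\begin{proof}
For $v\ge0$ consider the reconstruction $\hat X\ind_{\{V>v\}}$. Put
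$a=F\wedge1$ and $\beta=\IP(V>v)$, so that $\beta\le\IP(M\ge1)\le a$. The
indicator of $\{V>v\}$ has entropy at most
$\beta\log(e/\beta)\le a+\beta\log(1/a)$, because $\log(ey)\le y$. Recall
Gibbs' inequality: $H(U)\le-\E\log w(U)$ for any non-negative weights $w$ of
total mass at most $1$. We apply it to $U=(h,\hat X)$, conditioned on $V>v$,
with the weights in \eqref{kraft}. This gives
$$
H\bigl(\hat X\ind_{\{V>v\}}\bigr)\le a+\beta\log(1/a)+(\bar p+2)\,\E V
\le c_1F+\beta\log(1/a).
$$
For $v=0$ the reconstruction is $\hat X$ itself, and \eqref{ent1} follows.

For \eqref{ent2} take $v=s^{-1}\log(1/a)$. Then
$\beta\log(1/a)=sv\beta\le s\,\E V\le7sF$. On $\{V\le v\}$ we have
$\|\hat X\|\le\sum_i|h_i|\le e^v\ind_{\{M\ge1\}}$. Discarding $\hat X$ on this
event therefore adds at most $e^va^{1/s}=1$ to the error.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}

\begin{proof}
We may assume $b=0$. Write $F=F(\eps)$ and apply Section~\ref{sec:code} to
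$X/\eps$ minus the appropriate linear function. For small $\eps$, (b) and
\eqref{campbell} give $\E e^{\mu J}\le e^{LF}$. By \eqref{steps}, \eqref{cost}
and the Cauchy--Schwarz inequality,
$\E e^{\mu V/2}\le e^{(12^\mu+L)F/2}$. Hence
$$
\IP(V>v)\le e^{-F}\qquad\text{for }v=(12^\mu+L+2)F/\mu .
$$
Condition (b) also shows that, for small $\eps$ and some $c(\nu)>0$,
\begin{equation}\label{growth}
F\ge L^{-1}\eps^{-\mu}\int_{|x|>\eps}|x|^\mu\,\nu(dx)\ge c(\nu)\,\eps^{-\mu}.
\end{equation}

On $\{V\le v\}$ let $\tilde X$ be $\hat X$ with the normalization undone, and
elsewhere let $\tilde X=0$. By \eqref{kraft}, $\tilde X$ takes at most
$2+\frac13e^{(\bar p+2)v}$ values. Once $v\ge1$, this is at most
$e^{(\bar p+2)v}=e^{c_1F}$, with $c_1=c_1(p,\nu)$. By H\"older's inequality,
$$
\E\|X-\tilde X\|^s\le(3\eps)^s+(\E\|X\|^q)^{s/q}\,e^{-(1-s/q)F}.
$$
By \eqref{growth} the last term is at most $(4^s-3^s)\eps^s$ for
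$\eps<\eps_0$, which is the claim.

It remains to see that $\eps_0$ can be taken independent of $\sigma$. The norm
of Brownian motion has all moments. So (a) does not depend on $\sigma$, and we
can fix $q=q(\nu,s,p)$. For the same reason
$(\E\|X\|^q)^{1/q}\le C(1+\sigma)\le C(1+\sqrt F)$ for $\eps\le1$, with
$C=C(\nu,p,q)$. The exponential absorbs this factor.
\end{proof}

\subsection{Technical tools}

Only the following deterministic lemma remains to be proved.

\begin{lemma}\label{lem:net}
Let $h_1,\dots,h_M$ be non-zero integers. There is a set $\cC_h$ of at most
$\prod_i(4|h_i|)^{\bar p}$ functions of the form
$g=\sum_ih_i\ind_{[\hat t_i,\infty)}$ such that every
$f=\sum_ih_i\ind_{[t_i,\infty)}$ with $0\le t_1<\dots<t_M<1$ satisfies
$\|f-g\|\le1$ for some $g\in\cC_h$.
\end{lemma}

\begin{proof}
The norm increases with $p$, so assume $p=\bar p$. Starting from the single
cell $[0,1)$, carry out $p$ rounds of the following operation. Cut each cell
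into as many equal half-open parts as it contains points $t_i$, and keep as new
cells the parts that contain a point. After the last round, for each $i$, cut
the cell of $t_i$ into $|h_i|^p$ equal parts and let $\hat t_i$ be the left end
of the part containing $t_i$. This defines $g$, and $\cC_h$ is the set of all
$g$ that arise in this way.

The points are ordered. So their allocation to the $k$ parts of a cell with $k$
points is determined by $k$ non-negative integers with sum $k$, for which there
are $\binom{2k-1}{k}\le4^k$ choices. Given the earlier rounds, a round thus has
at most $4^M$ outcomes. Hence $|\cC_h|\le4^{pM}\prod_i|h_i|^p$.

Let $Q$ be a cell after round $p$, containing $k_Q$ points. The first of the
cuts that produced $Q$ was into $M$ parts, and each later one was into at least
$k_Q$ parts. So its length satisfies $|Q|\le M^{-1}k_Q^{1-p}$. In
$g-f=\sum_ih_i\ind_{[\hat t_i,t_i)}$, each term with $t_i\in Q$ vanishes
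outside $Q$ and has norm at most $|Q|^{1/p}$. The triangle inequality on each
cell gives
\[
\|f-g\|^p\le\sum_Qk_Q^p\,|Q|\le\sum_Q\frac{k_Q}{M}=1.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

We take one Fourier coefficient of $X$ from each of about $F_1$ intervals. Each
coefficient is uniform on a circle of random radius $R$, so locating it to
within $\rho$ costs about $\log_+(R/\rho)$ units of information.
Section~\ref{sec:phase} makes this precise, and Section~\ref{sec:radii} shows
that the total cost is at least of order $F$.

By scaling and monotonicity in $p$ we assume $\eps=1$ and $p=1$. Again
$F_1,F_2,F$ without argument are the values at $1$.

\subsection{Preliminaries}

The only fact needed about mutual information is the easy half of the
Donsker--Varadhan formula \cite{DV}.

\begin{lemma}\label{lem:dv}
Let $G\ge0$ be measurable with $\E e^{G(X,f)}\le C$ for every deterministic
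path $f$. Then $\E G(X,\hat X)\le I(X;\hat X)+\log C$.
\end{lemma}

\begin{proof}
We may assume $I(X;\hat X)<\infty$ and, by monotone convergence, that $G$ is
bounded. With $\varphi$ the density in the definition of $I$, Jensen's
inequality gives
\[
\E\bigl[(G-\log\varphi)(X,\hat X)\bigr]\le\log\E\frac{e^{G(X,\hat X)}}{\varphi(X,\hat X)}
\le\log\int e^G\,d(\IP_X\otimes\IP_{\hat X})\le\log C.\qedhere
\]
\end{proof}

Let $n=\lceil F_1\rceil$ and $\chi(t)=e^{2\pi int}$. For $j=1,\dots,n$ put
$$
Y_j(f)=\int_{(j-1)/n}^{j/n}f(t)\chi'(t)\,dt,
\qquad\text{so that}\qquad\sum_j|Y_j(f)|\le2\pi n\|f\|.
$$
Integration by parts gives $Y_j(X)=A_j-Z_j$, where
$$
A_j=X_{j/n}-X_{(j-1)/n},\qquad Z_j=\int_{(j-1)/n}^{j/n}\chi(t)\,dX_t .
$$
The pairs $(A_j,Z_j)$ are independent and identically distributed. We put
$R_j=|Z_j|$ and omit the index when $j=1$. For $a\in\IR$ and $w\in\IC$,
formula \eqref{charfun} gives
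\begin{equation}\label{rot}
\E\exp\bigl(iaA+i\re(\bar wZ)\bigr)
=\exp\Bigl(-\frac1n\int_0^1\psi(a+|w|\cos2\pi t)\,dt\Bigr).
\end{equation}
The argument of $w$ has dropped out because we integrate over a full period.
Hence \emph{$(A,e^{i\theta}Z)$ has the same law as $(A,Z)$ for every real
$\theta$}.

We shall use the following smoothed version of $\log_+$:
$$
\ell(x)=\int_0^1(u^2x^2\wedge1)\,\frac{du}u=\frac12(x^2\wedge1)+\log_+x\qquad(x\ge0).
$$
The function $t\mapsto\ell(xe^t)$ has the increasing derivative
$x^2e^{2t}\wedge1$. It therefore lies above its tangent at $t=0$:
\begin{equation}\label{tangent}
\ell(x/\rho)\ge\ell(x)-(x^2\wedge1)\log\rho\qquad(\rho>0).
\end{equation}

\subsection{Lower bound based on the phases}\label{sec:phase}

\begin{propo}\label{prop:phase}
For every reconstruction $\hat X$ and every finite random variable
$\rho>2\pi\|X-\hat X\|$,
$$\E\sum_{j=1}^n\ell(R_j/\rho)\le2I(X;\hat X)+3n .$$
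\end{propo}

\begin{proof}
For $\zeta\in\IC$ we have $|e^{i\theta}-\zeta|\ge|\sin(\theta-\arg\zeta)|$,
with $\arg0=0$. Since $\sin(\pi u/2)\ge u$ on $[0,1]$,
$$
\frac1{2\pi}\int_0^{2\pi}\Bigl(1\vee\frac1{|e^{i\theta}-\zeta|}\Bigr)^{1/2}d\theta
\le\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|\sin\theta|^{1/2}}
\le\int_0^1\frac{du}{\sqrt u}=2 .
$$
With the convention $0/0=0$, it follows that for every $y\in\IC$
$$\E\Bigl(1\vee\frac{|Z|}{|A-Z-y|}\Bigr)^{1/2}\le2.$$
Indeed, we may replace $Z$ by $e^{i\theta}Z$ and average over $\theta$. If
$Z\ne0$ we take $\zeta=(A-y)/Z$, and if $Z=0$ the integrand is $1$. By
independence, the function
$$G(X,f)=\frac12\sum_j\log_+\frac{R_j}{|Y_j(X)-Y_j(f)|}$$
satisfies $\E e^{G(X,f)}\le2^n$ for every $f$. Put $d_j=|Y_j(X-\hat X)|$.
Lemma~\ref{lem:dv} gives
$$\E\sum_j\log_+(R_j/d_j)\le2I(X;\hat X)+n\log4 .$$
Finally, $\ell(R_j/\rho)\le\frac12+\log_+(R_j/d_j)+d_j/\rho$ and
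$\sum_jd_j\le n\rho$. The claim follows because $\frac32+\log4<3$.
\end{proof}

\subsection{Lower bound for the radii}\label{sec:radii}

Put $N=\sum_j(R_j^2\wedge1)$ and $\Lambda=\sum_j\ell(R_j)$.

\begin{lemma}\label{lem:radii}
There is a universal $\gamma\in(0,\frac1{32}]$ with $\E N\ge2\gamma F_1$ and
$\E\Lambda\ge\gamma F$.
\end{lemma}

\begin{proof}
Since the imaginary part of $\psi$ is odd, \eqref{rot} gives
$\E\cos(u\re Z)=e^{-\Psi(u)/n}$, where
$$
\Psi(u)=\frac{\sigma^2u^2}4+\int\phi(ux)\,\nu(dx),\qquad
\phi(x)=\int_0^1\bigl(1-\cos(x\cos2\pi t)\bigr)\,dt .
$$
The function $\phi$ is continuous, is positive away from $0$, and satisfies
$\phi(x)/x^2\to1/4$ as $x\to0$. It tends to $1$ as $|x|\to\infty$, by the
Riemann--Lebesgue lemma applied to the arcsine density. So
$\phi(x)\ge8\gamma(x^2\wedge1)$ for some $\gamma\in(0,\frac1{32}]$, and hence
$\Psi(u)\ge8\gamma F_1(1/u)$ for $u>0$.

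Let $0<u\le1$, so that $F_1(1/u)\le n$. Using $1-\cos x\le2(x^2\wedge1)$, and
$1-e^{-x}\ge x/2$ on $[0,1]$, we get
$$
n\,\E(u^2R^2\wedge1)\ge\frac n2\bigl(1-e^{-8\gamma F_1(1/u)/n}\bigr)\ge2\gamma F_1(1/u).
$$
For $u=1$ this is the first claim. For the second, integrate against $du/u$ and
note that
\[
\int_0^1F_1(1/u)\,\frac{du}u=\frac{\sigma^2}2+\int\ell(|x|)\,\nu(dx)=\frac12F_1+F_2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
It suffices to treat $s<\infty$. Let $I(X;\hat X)\le r<\infty$ and
$\E\|X-\hat X\|^s<\infty$. For $\eta>0$ put
$$
\rho=2\pi\|X-\hat X\|+\eta,\qquad m=\E N\in(0,n],\qquad W=N\wedge m,\qquad K=e^{6/\gamma}.
$$
By \eqref{tangent}, $\sum_j\ell(R_j/\rho)\ge\Lambda-N\log\rho$. Multiply this
by $m/(m\vee N)$, which lies in $[m/n,1]$. As $\ell\ge0$, we obtain
$$\sum_j\ell(R_j/\rho)\ge\frac mn\Lambda-W\log\rho .$$
The inequality $\log x\le(x^s-1)/s$ at $x=K\rho$, together with $W\le m$, gives
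$$W\log\rho\le\frac{m(K\rho)^s-W}s-W\log K .$$
Combine the last two displays and take expectations. By
Proposition~\ref{prop:phase} and Lemma~\ref{lem:radii},
\begin{equation}\label{master}
\frac mn\,\gamma F+\frac6\gamma\,\E W\le2r+3n+\frac{m\,\E(K\rho)^s-\E W}s .
\end{equation}
The right side is finite, so $F$ is finite. This proves the assertion on
$F_2\equiv\infty$.

Now let $F_1\ge c_3:=1/(2\gamma)$ and $r=c_1F$ with $c_1:=\gamma^2/2$. Then
$n\le2F_1$, and Lemma~\ref{lem:radii} gives $m\ge\gamma n$ and
$m\ge F_1/c_3\ge1$. Since $N$ is a sum of independent variables with values in
$[0,1]$, its variance is at most $m$. Hence
$$\E W=m-\tfrac12\E|N-m|\ge m-\tfrac12\sqrt m\ge\tfrac12\gamma n .$$
The left side of \eqref{master} is therefore at least $2r+3n$, and so
$$
\E(K\rho)^s\ge\frac{\E W}m\ge1-\frac1{2\sqrt m}\ge1-\frac12\sqrt{c_3/F_1}.
$$
Letting $\eta\downarrow0$ gives \eqref{low} with $c_2=1/(2\pi K)$, by dominated
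convergence.
\end{proof}

\end{document}
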